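# Critical fluctuations of the attractive monomer–dimer model on expander graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberici, Contucci, Fedele and Mingione found the limit laws of the number of monomers in the attractive monomer–dimer model on the complete graph. We prove that the same picture holds on every sufficiently good spectral expander, including expanders of bounded degree. Each such graph has its own coexistence curve and critical point. The fluctuations are Gaussian off the curve and quartic, of order $N^{3/4}$, at the critical point, with the error rates known for the complete graph. For regular expanders we also compute the $1/d$ correction to the free energy. It shows that the three limit laws at the complete-graph parameters break down at three different degrees: $N^{1/2}$, $N^{3/4}$ and $N$.

## 1. Introduction

### The model

Let $A$ be a symmetric $N\times N$ matrix with nonnegative entries. For a matching $D$ on $\{1,\dots,N\}$, let $\alpha\in\{0,1\}^N$ be the indicator of the unmatched vertices (monomers). Put $S=\sum_v\alpha_v$ and $w(D)=\prod_{uv\in D}A_{uv}$. For $h\in\mathbb R$ and $J\ge0$, define

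$$\mu(D)=Z^{-1}w(D)\exp\big((h-J)S+J\,\alpha\cdot A\alpha\big).$$

The model of [1] is the case $A=P:=N^{-1}\mathbf 1\mathbf 1^{\mathsf T}$. If $A$ is $1/d$ times the adjacency matrix of a $d$-regular graph, the exponent equals $hS+\frac Jd\,\#\{\text{edges }uv:\alpha_u=\alpha_v\}$ up to a constant. Both the dimers and the attraction then live on the edges of the graph.

### Previous results

Put

$$I_0(m)=m\log m+\tfrac{1-m}2\log(1-m)+\tfrac{1-m}2,\qquad \Phi_0(m)=Jm^2+(h-J)m-I_0(m).$$

By [2], $\Phi_0$ has a unique maximizer $m^*$, except on a curve $\gamma$ where it has two, $m_1<m_2$. The curve ends at

$$h_c=\tfrac12\log(2\sqrt2-2)-\tfrac14,\qquad J_c=\tfrac{3+2\sqrt2}4 .$$

There the maximizer is $m_c=2-\sqrt2$, and we set $a_c=I_0^{(4)}(m_c)=12+\frac{17}2\sqrt2$. (The papers [1, 2] use an equivalent Legendre-dual functional.)

For $A=P$, the main results of [1] are the following.

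- Off $\bar\gamma$, $(S-Nm^*)/\sqrt N$ converges in law to $\mathcal N(0,\sigma^2)$, where $\sigma^2=1/|\Phi_0''(m^*)|$.
- On $\gamma$, the law of $S/N$ converges to a mixture of $\delta_{m_1}$ and $\delta_{m_2}$, with weights proportional to $b_l=(2-m_l-4Jm_l(1-m_l))^{-1/2}$.
- At $(h_c,J_c)$, $(S-Nm_c)/N^{3/4}$ has limiting density proportional to $e^{-a_cx^4/24}$.

To state rates, let $r\in\{2,4\}$ and let $Y$ have density proportional to $e^{-ax^r/r!}$. We say that $X$ *satisfies* $\mathsf C(r,a)$ if, for both signs,

$$\left|\frac{\mathbb P(\pm X>z)}{\mathbb P(Y>z)}-1\right|\le C\,\frac{1+z^{r+1}}{N^{1/r}}\qquad\text{for }0\le z\le N^{1/(r(r+1))}.$$

This implies a Berry–Esseen bound of order $N^{-1/r}$.

Chen [3] proved these Berry–Esseen bounds, including conditional ones on $\gamma$. Shao, Zhang and Zhang [4] proved the Cramér-type upper-tail estimates above, off $\gamma$. Thành and Tu [5] proved a non-uniform Berry–Esseen bound at the critical point. All these results concern the complete graph, where the law of $S$ is explicit.

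More is known for the Ising model. Deb and Mukherjee [6] obtain the quartic law on regular graphs with a spectral gap when $d\gg\sqrt N\log N$. Prodromidis and Sly [7] obtain it on random regular graphs by moment methods. For neither model do we know an earlier result covering arbitrary expanders of bounded degree.

### New results

Fix $L\ge1$ and $R\ge2$, and let $\mathcal K=\{(h,J):|h|\le2R,\ 0\le J\le R\}$. Call $A$ **$\lambda$-admissible** if

$$\text{its row sums are at most }L,\qquad \|A-P\|_{2\to2}\le\lambda,\qquad N\ge1/\lambda .$$

Put $B=A-P$. Define the *reduced model* $\nu_{t,J}$ and its pressure $f$ by

$$\nu_{t,J}(D)=e^{-Nf(t,J)}\,w(D)\,e^{tS+J\alpha\cdot B\alpha},$$

and set

$$I(m)=I(m,J)=\sup_t\,\big(tm-f(t,J)\big),\qquad \Phi(m)=Jm^2+(h-J)m-I(m).$$

Primes on $I$ and $\Phi$ denote derivatives in $m$. Unless stated otherwise, constants depend only on $L$ and $R$.

**Theorem 1 (local asymptotics).** *There are $\lambda_0,\delta,c,C>0$ such that the following holds for all $\lambda\le\lambda_0$, all $\lambda$-admissible $A$ and all $(h,J)\in\mathcal K$.*

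*(i) On $[\delta,1-\delta]$ we have $|I^{(j)}-I_0^{(j)}|\le C\lambda^{1/4}$ for $1\le j\le5$. If $J\ge1$, then also $|\partial_JI^{(j)}|\le C\lambda^{1/4}$ for $1\le j\le4$.*

*(ii) If $s\equiv N \pmod 2$ and $m=s/N\in[\delta,1-\delta]$, then*

$$\mu(S=s)=\frac1Z\sqrt{\frac{2I''(m)}{\pi N}}\;e^{N\Phi(m)}\big(1+O(N^{-1})\big).$$

*Moreover, $\mu(S/N\notin[\delta,1-\delta])\le Ce^{-cN}$.*

The error in (ii) is $O(1/N)$ even when $\lambda$ stays fixed. From now on $\Phi$ is restricted to $[\delta,1-\delta]$.

**Theorem 2 (limit laws on every good expander).** *Let $A$ be as in Theorem 1, with $\lambda_0$ small enough, and let $(h,J)\in\mathcal K$.*

*(a) There is a unique triple $(m_A,h_A,J_A)$ at which $\Phi'=\Phi''=\Phi'''=0$. It lies within $C\lambda^{1/4}$ of $(m_c,h_c,J_c)$. There is a continuous curve $\gamma_A=\{(\gamma_A(J),J):J_A<J\le R\}$, ending at $(h_A,J_A)$, on which $\Phi$ has exactly two maximizers $\hat m_1<\hat m_2$. Elsewhere $\Phi$ has a unique maximizer $\hat m$.*

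*(b) At distance at least $\eta$ from $\bar\gamma_A$, the variable $(S-N\hat m)/\sqrt N$ satisfies $\mathsf C(2,|\Phi''(\hat m)|)$.*

*(c) On $\gamma_A$ with $J\ge J_A+\eta$, let $E_1=\{2S\le N(\hat m_1+\hat m_2)\}$ and $E_2=E_1^c$. Then*

$$\mu(E_l)=\frac{\hat b_l}{\hat b_1+\hat b_2}+O(N^{-1/2}),\qquad \hat b_l=\sqrt{\frac{I''(\hat m_l)}{|\Phi''(\hat m_l)|}}.$$

*Conditionally on $E_l$, the variable $(S-N\hat m_l)/\sqrt N$ satisfies $\mathsf C(2,|\Phi''(\hat m_l)|)$.*

*(d) At $(h_A,J_A)$, the variable $X=(S-Nm_A)/N^{3/4}$ satisfies $\mathsf C(4,a_A)$, where $a_A=I^{(4)}(m_A,J_A)=a_c+O(\lambda^{1/4})$.*

*(e) Suppose $u=N^{3/4}\Phi'(m_A)$ and $v=N^{1/2}\Phi''(m_A)$ lie in $[-H,H]$. Then $X$ is within Kolmogorov distance $O(N^{-1/4})$ of the law with density proportional to $\exp(ux+vx^2/2-a_Ax^4/24)$.*

*The constants in (b) and (c) also depend on $\eta\in(0,1]$, and the constant in (e) on $H$.*

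The theorem covers every $d$-regular graph on $N\ge1/\lambda_0$ vertices whose nontrivial eigenvalues are at most $\lambda_0d$ in modulus. For each large **fixed** $d$, this includes all non-bipartite Ramanujan graphs and, with high probability, random $d$-regular graphs [8]. No girth or symmetry assumption is made. We do need two-sided expansion, and we do not compute $\lambda_0$.

The next theorem shows that the graph-dependent centering and critical point are necessary. With $q=1-m$, put

$$\Psi(m)=\tfrac14q^2+Jm^2q+J^2m^2q^2 .$$

**Theorem 3 (three degree thresholds).** *Let $A=A_N$ be the normalized adjacency matrices of $d$-regular graphs, $d=d_N$, with $\|A-P\|_{2\to2}\to0$. Fix $h\in\mathbb R$ and $J\ge0$.*

*(a) Let $(h,J)\notin\bar\gamma$. If $N^{1/2}/d\to\kappa<\infty$, then*

$$(S-Nm^*)/\sqrt N\Rightarrow\mathcal N\big(\kappa\sigma^2\Psi'(m^*),\sigma^2\big).$$

*If $d=o(N^{1/2})$ and $\Psi'(m^*)\ne0$, this variable diverges in probability.*

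*(b) Let $(h,J)=(h_c,J_c)$. If $N^{3/4}/d\to\kappa<\infty$, then $(S-Nm_c)/N^{3/4}$ has limiting density proportional to*

$$\exp\Big(-\tfrac{\sqrt2}8\kappa x-\tfrac{a_c}{24}x^4\Big).$$

*If $d=o(N^{3/4})$, put $y_0=(3\sqrt2/(4a_c))^{1/3}$. Then $\hat m=m_c-(y_0+o(1))d^{-1/3}$ and*

$$\frac{S-N\hat m}{N^{1/2}d^{1/3}}\Rightarrow\mathcal N\Big(0,\frac2{a_cy_0^2}\Big).$$

*(c) Let $(h,J)\in\gamma$. If $N/d\to\kappa<\infty$, the law of $S/N$ converges to a mixture of $\delta_{m_1}$ and $\delta_{m_2}$, with weights proportional to*

$$b_l\exp\big((\kappa-1)\Psi(m_l)+(1-m_l)(\tfrac12-Jm_l)\big).$$

*If $d=o(N)$, then $S/N\to m_1$ in probability: only the dimer phase survives.*

The extra factor at $\kappa=1$ in (c) reflects the difference between $P$ and the normalized adjacency matrix of $K_N$.

### Method

The main step is a bound, uniform in $N$, on many derivatives of the reduced pressure. The interaction $B$ is small on $\ell^2$ but not on $\ell^\infty$, so we work in the intermediate $\ell^p$ spaces.

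We use three known ideas:

- The Heilmann–Lieb theorem [9] controls correlations. For two-point functions this was shown in [10].
- An interaction with small spectrum can be decoupled by a log-concave field [11], after splitting off a low-rank part as in [12].
- Correlations can be estimated by differentiating a Langevin flow, in the spirit of Helffer and Sjöstrand [13].

**Notation.** We use the normalized pairing $\langle y,z\rangle=N^{-1}y\cdot z$ and norms $\|z\|_p=(N^{-1}\sum_v|z_v|^p)^{1/p}$. For a random vector, $[z]_p=(\mathbb E\|z\|_p^p)^{1/p}$.

Let $g(t)\in(0,1)$ solve $g^2=e^{2t}(1-g)$. Then $g$ is the inverse function of $I_0'(m)=\log m-\frac12\log(1-m)$, and $g'=2g(1-g)/(2-g)<\frac12$.

Fix $\delta$ so that $I_0'(2\delta)\le-3R-3$ and $I_0'(1-2\delta)\ge3R+3$. Fix $t_0$ so that $g(-t_0)<\delta/2$ and $g(t_0)>1-\delta/2$. We decrease $\lambda_0$ finitely many times below.

## 2. The model without attraction

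Let $W(y)=\log\sum_Dw(D)e^{y\cdot\alpha}$ and $M=\nabla W$. Thus $M(y)$ is the mean of $\alpha$ in the *pure model* with fields $y$.

**Lemma 4.** *Let $y\in\mathbb R^N$, $j\ge1$ and $1/p=\sum_{i=1}^j1/p_i\le1$. Then*

$$\|\nabla^jM(y)(z_1,\dots,z_j)\|_p\le2j^j\prod_i\|z_i\|_{p_i}.\tag{1}$$

*In the pure model, $|\mathbb Ee^{i\theta S}|\le\exp(-\frac12\operatorname{Var}(S)\sin^2\theta)$.*

*Proof.* Let $\Xi_\Lambda$ be the pure partition function on a vertex set $\Lambda$, with complex monomer weights $x_v$ satisfying $\operatorname{Re}x_v>0$. The Heilmann–Lieb recursion is

$$\frac{\Xi_\Lambda}{\Xi_{\Lambda-v}}=x_v+\sum_{u\in\Lambda-v}A_{uv}\frac{\Xi_{\Lambda-v-u}}{\Xi_{\Lambda-v}} .$$

By induction, $\Xi_\Lambda\ne0$ and the ratio on the left has real part at least $\operatorname{Re}x_v$. Take $x_v=e^{y_v}$ and let $\Lambda$ be the whole vertex set. Then $M_v=x_v\Xi_{\Lambda-v}/\Xi_\Lambda$ is holomorphic for $\|\operatorname{Im}y\|_\infty<\pi/2$, and $|M_v|\le1/\cos1<2$ for $\|\operatorname{Im}y\|_\infty\le1$.

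Cauchy's estimate on a polydisc of radius $1/j$ gives, for complex $z_i$,

$$|\langle z_0,\nabla^jM(y)(z_1,\dots,z_j)\rangle|\le2j^j\|z_0\|_1\prod_{i\ge1}\|z_i\|_\infty .$$

This multilinear form is $N^{-1}\nabla^{j+1}W(y)$, so it is symmetric. The bound therefore holds with the $\ell^1$ norm on any one argument. Multilinear Riesz–Thorin interpolation extends it, with the same constant, to all exponents with $\sum_{i=0}^j1/p_i=1$. Duality gives (1).

For real $y$, the polynomial $z\mapsto\sum_Dw(D)e^{y\cdot\alpha}z^S$ is even or odd and has no zero with $\operatorname{Re}z>0$. Hence the generating polynomial of $|D|$ has only negative real zeros. So $|D|$ is distributed as a sum of independent Bernoulli variables, with parameters $\pi_i$ say. Since $S=N-2|D|$,

$$|\mathbb Ee^{i\theta S}|^2=\prod_i\big(1-4\pi_i(1-\pi_i)\sin^2\theta\big)\le e^{-\operatorname{Var}(S)\sin^2\theta}.\qquad\square$$

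## 3. Smoothness of the reduced model

For $y\in\mathbb R^N$, let $\nu_{y,J}(D)\propto w(D)e^{y\cdot\alpha+J\alpha\cdot B\alpha}$. The measure $\nu_{t,J}$ is the case $y=t\mathbf 1$. Write

$$\rho(t,J)=\partial_tf(t,J)=\mathbb E_{\nu_{t,J}}S/N .$$

Put $Q=B+2\lambda\,\mathrm{Id}$. Its spectrum lies in $[\lambda,3\lambda]$, and $\|Q\|_{\infty\to\infty}\le L+3$. By Riesz–Thorin,

$$\|Q\|_{p\to p}\le(L+3)\lambda^{2/p}\qquad(p\ge2).\tag{2}$$

Sample $D$ from $\nu_{y,J}$, let $\zeta$ be an independent standard Gaussian vector, and put

$$\psi=2JQ\alpha+(2JQ)^{1/2}\zeta,\qquad\text{so that}\qquad\|\psi\|_2\le C\sqrt\lambda\,(1+\|\zeta\|_2).\tag{3}$$

Let $\tilde y=y-2\lambda J\mathbf 1$. Since $\alpha\cdot\alpha=S$, for $J>0$ the joint density of $(D,\psi)$ is proportional to

$$w(D)\exp\big((\tilde y+\psi)\cdot\alpha-\tfrac12\psi\cdot(2JQ)^{-1}\psi\big).$$

Thus, **given $\psi$, the matching follows the pure model with fields $\tilde y+\psi$.** This also holds trivially for $J=0$.

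**Proposition 5.** *For each $k\ge1$ there are $\lambda_k,C_k>0$ such that the following holds when $\lambda\le\lambda_k$.*

*(i) All partial derivatives of $(t,\beta)\mapsto\rho(t,\beta^2)$ of order at most $k$ are bounded by $C_k$ on $\mathbb R\times[0,\sqrt R]$.*

*(ii) Under $\nu_{t,J}$ with $J\le R$, we have $\mathbb Ee^{z\cdot(\alpha-\mathbb E\alpha)}\le e^{2z\cdot z}$ for all $z\in\mathbb R^N$.*

*Proof.* By (2), we can choose $\lambda_k$ so that

$$4R\|Q\|_{p\to p}\le\tfrac12\qquad(2\le p\le2k).\tag{4}$$

Write $J=\beta^2$. For $J>0$, the density of $\psi$ is proportional to $\exp(W(\tilde y+\psi)-\frac12\psi\cdot(2JQ)^{-1}\psi)$. It is therefore invariant for the Langevin diffusion

$$d\psi_s=\big(-\psi_s+2JQM(\tilde y+\psi_s)\big)ds+2\beta Q^{1/2}d\mathcal B_s,$$

where $\mathcal B$ is a Brownian motion. By (1), $M$ is $2$-Lipschitz. By (4), two solutions driven by the same noise approach each other at rate $e^{-s/2}$.

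Start from $\psi_0=0$ and put $Y_s=\tilde y+\psi_s$. Then, also for $J=0$,

$$\mathbb E_{\nu_{y,J}}\alpha=\lim_{s\to\infty}\mathbb EM(Y_s),\tag{5}$$

$$Y_s=y-2\lambda\beta^2\mathbf 1+\beta G_s+2\beta^2\int_0^se^{-(s-r)}QM(Y_r)\,dr.\tag{6}$$

Here $G_s=2Q^{1/2}\int_0^se^{-(s-r)}d\mathcal B_r$ does not depend on $(y,\beta)$. Its coordinates are centered Gaussians of variance at most $6\lambda$.

(i) Take $y=t\mathbf 1$. For each noise path, $Y_s$ is smooth in $(t,\beta)$. For fixed $s$ and $N$, Gronwall's inequality bounds its derivatives by polynomials in $\sup_{r\le s}\|G_r\|_2$. Hence all moments below are finite, and we may differentiate under expectations.

We claim that for every multi-index $a$ in $(t,\beta)$ with $1\le|a|\le k$,

$$\sup_s\,[\partial^aY_s]_{2k/|a|}\le C_k.\tag{7}$$

We use induction on $|a|$. Put $p=2k/|a|$ and differentiate (6). The terms outside the integral are bounded in $[\cdot]_p$.

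Inside the integral, one term is $2\beta^2Q\nabla M(Y_r)(\partial^aY_r)$. By (1) and (4), its norm is at most $\frac12[\partial^aY_r]_p$. Every other term is a bounded multiple of

$$Q\nabla^jM(Y_r)(\partial^{a_1}Y_r,\dots,\partial^{a_j}Y_r),\qquad j\ge0,\quad1\le|a_i|<|a|,\quad\textstyle\sum_i|a_i|\le|a|.$$

For $j=0$ it is bounded because $0\le M_v\le1$. For $j\ge1$, apply (1) with $p_i=2k/|a_i|$, then Hölder's inequality in the noise, and then the induction hypothesis. Since $\sum_i1/p_i\le1/p$, the term is bounded in $[\cdot]_p$. We obtain

$$\sup_{r\le s}[\partial^aY_r]_p\le C_k+\tfrac12\sup_{r\le s}[\partial^aY_r]_p,$$

which proves (7).

By (1) and (7), the derivatives of $\mathbb E\langle\mathbf 1,M(Y_s)\rangle$ up to order $k$ are bounded uniformly in $s$. By (5), these functions converge boundedly, hence as distributions, to the smooth function $\rho(t,\beta^2)$. The bounds pass to the limit.

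(ii) By (4) and (6), $Y_s$ is $2$-Lipschitz in $y$ for $\|\cdot\|_2$. By (5), $y\mapsto\mathbb E_{\nu_{y,J}}\alpha$ is $4$-Lipschitz. This map is the gradient of the log-partition function, so Taylor's formula gives (ii). $\square$

We shall use the Landau–Kolmogorov (Gagliardo–Nirenberg) inequality on a fixed interval or rectangle:

$$\|\partial^aF\|_{C^0}\le C\|F\|_{C^0}^{1-|a|/n}\|F\|_{C^n}^{|a|/n}\qquad(|a|\le n).\tag{8}$$

**Lemma 6.** *On $[-t_0,t_0]\times[0,\sqrt R]$, all derivatives of $\rho(t,\beta^2)-g(t)$ of order at most $4$ are $O(\lambda^{1/4})$.*

*Proof.* First let $J=0$. Deleting the dimer that covers $v$ shows that

$$e^{2t}\,\mathbb E(1-\alpha_v)=\sum_{u\ne v}A_{uv}\mathbb E\alpha_u\alpha_v .$$

Average over $v$. We have $A_{vv}\le2\lambda$ and $|\langle\alpha,B\alpha\rangle|\le\lambda$, and (1) gives $\operatorname{Var}(S/N)\le2/N\le2\lambda$. Hence $e^{2t}(1-\rho)=\rho^2+O(\lambda)$, so

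$$\rho(t,0)=g(t)+O(\lambda).\tag{9}$$

For general $J$ we have $\rho=\mathbb E\langle\mathbf 1,M(\tilde y+\psi)\rangle$. By (1) and (3), this equals $\rho(t,0)+O(\sqrt\lambda)$. Now apply (8) with $n=8$, together with Proposition 5. $\square$

## 4. Proof of Theorem 1

Let $c_1=\frac12\min_{|t|\le t_0}g'(t)$. By Lemma 6, $c_1\le\partial_t\rho\le1$ on $[-t_0,t_0]$, and the image of this interval under $\rho$ contains $[\delta,1-\delta]$. There $I'$ is the inverse function of $\rho(\cdot,J)$. Part (i) follows from Lemma 6 by implicit differentiation.

In particular, the choice of $\delta$ gives, for $|h|\le2R+1$,

$$\Phi'\ge1\ \text{ on }[\delta,2\delta],\qquad\Phi'\le-1\ \text{ on }[1-2\delta,1-\delta].\tag{10}$$

For (ii), note that $\alpha\cdot A\alpha=S^2/N+\alpha\cdot B\alpha$. Thus for every $t$,

$$Z\mu(S=s)=e^{N(Jm^2+(h-J)m-tm+f(t,J))}\,\nu_{t,J}(S=s).\tag{11}$$

Choose $t=I'(m)$. The exponent in (11) is then $N\Phi(m)$, and $S$ has mean $s$ under $\nu_{t,J}$. Put $\mathcal L(z)=\mathbb E_{\nu_{t,J}}e^{z(S-s)/\sqrt N}$. Since $S-s$ is even,

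$$\nu_{t,J}(S=s)=\frac1{\pi\sqrt N}\int_{|x|\le\pi\sqrt N/2}\mathcal L(ix)\,dx.\tag{12}$$

Fix $K$ with $c_1K^2\ge10$, then an integer $k\ge12K^2+14$, and require $\lambda_0\le\lambda_k$. Put $\ell=K\sqrt{\log N}$.

**The range $|x|>\ell$.** We have $\|\zeta\|_2\le2$ outside an event of probability at most $e^{-N/2}$. When $\|\zeta\|_2\le 2$, (1) with $j=2$ and (3) give

$$N^{-1}\operatorname{Var}(S\mid\psi)=\langle\mathbf 1,\nabla M(\tilde y+\psi)\mathbf 1\rangle\ge\partial_t\rho(t,0)-C\sqrt\lambda\ge c_1 .$$

Applying Lemma 4 conditionally on $\psi$ gives $|\mathcal L(ix)|\le e^{-c_1x^2/5}+e^{-N/2}$. So this range contributes $O(N^{-2})$ to the integral.

**The range $|x|\le\ell$.** Proposition 5 concerns only real fields, so we transfer its information to the imaginary axis. Put $\kappa_j=\partial_t^jf(t,J)$ and

$$\mathcal P(z)=\sum_{j=2}^k\frac{\kappa_j}{j!}N^{1-j/2}z^j,\qquad\text{where }\kappa_2=1/I''(m)\in[c_1,1].$$

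For real $z$ with $|z|\le2\ell$, Taylor's formula and Proposition 5 give $\log\mathcal L(z)=\mathcal P(z)+O(N^{1-k/2})$. For complex $z$ with $|z|\le2\ell$, we have $|\mathcal P(z)|\le2\ell^2+C$ and $|\mathcal L(z)|\le\mathcal L(\operatorname{Re}z)$. The entire function $\mathcal L-e^{\mathcal P}$ is therefore $O(N^{2K^2})$ on this disc, and $O(N^{2K^2+1-k/2})$ on its real diameter.

In either half-disc, the harmonic measure of the diameter seen from $ix$, $|x|\le\ell$, is

$$1-\tfrac4\pi\arctan\tfrac{|x|}{2\ell}\ge\tfrac13 .$$

Subharmonicity of $\log|\mathcal L-e^{\mathcal P}|$ now gives

$$|\mathcal L(ix)-e^{\mathcal P(ix)}|\le CN^{2K^2+(1-k/2)/3}\le CN^{-2}.$$

On the same range,

$$e^{\mathcal P(ix)}=e^{-\kappa_2x^2/2}\Big(1-\frac{i\kappa_3x^3}{6\sqrt N}+O\Big(\frac{x^4+x^6}N\Big)\Big).$$

The odd term integrates to zero. So the integral in (12) equals $\sqrt{2\pi/\kappa_2}+O(1/N)$, which proves the local formula.

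**The tails.** For $m<\delta$, use (11) with $t=I'(\delta)\le-3R$. The exponent divided by $N$ is

$$\Phi(\delta)+(m-\delta)\big(J(m+\delta)+h-J-t\big)\le\Phi(\delta)\le\max\Phi-\delta,$$

where the last step uses (10). The case $m>1-\delta$ is symmetric. The local formula gives $Z\ge cN^{-1/2}e^{N\max\Phi}$, and the tail bound follows. $\square$

## 5. Proof of Theorem 2

**Lemma 7.** *Let $r\in\{2,4\}$, and let $\mathcal I\subset[\delta,1-\delta]$ be an interval containing a $c$-neighbourhood of a point $\hat m$. Suppose that on $\mathcal I$,*

$$\Phi(m)-\Phi(\hat m)=-\frac a{r!}(m-\hat m)^r+O(|m-\hat m|^{r+1}),\qquad\Phi(m)-\Phi(\hat m)\le-c(m-\hat m)^r .$$

*Then, conditionally on $S/N\in\mathcal I$, the variable $X=(S-N\hat m)/N^{1-1/r}$ satisfies $\mathsf C(r,a)$. Moreover,*

$$\mu(S/N\in\mathcal I)=\frac{e^{N\Phi(\hat m)}}Z\sqrt{\frac{I''(\hat m)}{2\pi}}\,N^{\frac12-\frac1r}\Big(\int_{\mathbb R}e^{-ax^r/r!}dx+O(N^{-1/r})\Big).$$

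*Proof.* We may assume $N$ is large. Put $V(x)=ax^r/r!$ and $\epsilon(x)=C(1+|x|^{r+1})N^{-1/r}$. Spread each atom of $X$ uniformly over its lattice cell, which has length $2N^{-1+1/r}$, and divide by the displayed prefactor.

By Theorem 1, the resulting density on $|x|\le c'N^{1/r}$ is $e^{-V+E}$ with $|E|\le\epsilon$. The remaining mass is exponentially small in $N$. Choose $c'$ so small that $(V-\epsilon)'\ge V'/2$ on $[0,c'N^{1/r}]$.

For $0\le z\le N^{1/(r(r+1))}$, the quantity $\epsilon(z)$ is bounded. Also $\int_z^\infty e^{-V}\asymp e^{-V(z)}/(1+z^{r-1})$. Hence

$$\int_z^{c'N^{1/r}}|e^E-1|e^{-V}\le Ce^{-V(z)}\int_z^\infty\epsilon(x)e^{-(V(x)-V(z))/2}dx\le C\epsilon(z)\int_z^\infty e^{-V}.$$

The cell containing $z$ and the exponentially small remainder obey the same bound. The left tail is treated identically, and $z=0$ gives the normalization. $\square$

**Proof of (a).** We have $I_0^{(4)}=2m^{-3}+(1-m)^{-3}\ge3$, so Theorem 1 gives

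$$-C\le\Phi^{(4)}\le-1.\tag{13}$$

Thus $\Phi'''=-I'''$ has a unique zero $m^\circ(J)=m_c+O(\lambda^{1/4})$. Put

$$\chi(J)=\max_m\Phi''=2J-I''(m^\circ(J),J)=2(J-J_c)+O(\lambda^{1/4}).$$

For $J\ge1$, the function $m^\circ$ is Lipschitz and $\chi'=2+O(\lambda^{1/4})$. Since $1<J_c<2$, the function $\chi$ has a unique zero $J_A=J_c+O(\lambda^{1/4})$, and $|\chi(J)|\ge c|J-J_A|$. Set $m_A=m^\circ(J_A)$. The equation $\Phi'(m)=0$ reads

$$h=J-2Jm+I'(m,J),\tag{14}$$

and this determines $h_A=h_c+O(\lambda^{1/4})$.

For the rest of this section we allow $|h|\le2R+1$ when studying $\Phi$. By (10), all maximizers lie in $[2\delta,1-2\delta]$. If $J\le J_A$, then $\Phi$ is strictly concave and has one maximizer.

Let $J>J_A$. By (13), $\Phi$ is strictly convex on an interval around $m^\circ$ and strictly concave on either side of that interval. So it has at most one global maximizer on each side of $m^\circ$, and $m^\circ$ is not one.

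Let $U_\pm(h)$ be the maximum of $\Phi(m)-\Phi(m^\circ)$ over $\pm(m-m^\circ)\ge0$. Then $U_+$ is nondecreasing and $U_-$ is nonincreasing. Each is strictly monotone where positive, and they never vanish together. Since $|I'(m^\circ)|<1$, we have $U_-(2R)=0=U_+(-2R)$. Hence $U_+=U_-$ at exactly one value $h=\gamma_A(J)\in(-2R,2R)$.

Uniqueness and compactness make $\gamma_A$ continuous. At any limit point of $\gamma_A(J)$ as $J\downarrow J_A$, we still have $U_+=U_-$. Strict concavity then forces the maximizer to be $m_A$, so the limit is $h_A$.

**A curvature bound.** Let $\hat m$ be any global maximizer and put $\tau=-\Phi''(\hat m)\ge0$. We claim that

$$|h-h_A|+|J-J_A|\le C\sqrt\tau.\tag{15}$$

If $J<1$, then $\tau\ge c$ and the claim is trivial. Let $J\ge1$. Expanding $\Phi(\hat m\pm x)\le\Phi(\hat m)$ gives $|\Phi'''(\hat m)|\le C(\tau/x+x)$ for $0<x\le\delta$. Hence $|\Phi'''(\hat m)|\le C\sqrt\tau$.

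By (13), it follows that $|\hat m-m^\circ(J)|\le C\sqrt\tau$ and $|\chi(J)|\le C\tau$. Thus $|J-J_A|\le C\tau$ and $|\hat m-m_A|\le C\sqrt\tau$. Equation (14) now gives (15).

**Proof of (b).** Replace $h$ by $h+x$ with $|x|\le\eta/2$. The maximizer stays unique. By (15) and the implicit function theorem, it is Lipschitz in $x$ with constant $C_\eta=C/\eta^2$. It is also the $x$-derivative of the maximum value. Hence, for every $m$,

$$\Phi(m)+xm\le\Phi(\hat m)+x\hat m+\tfrac12C_\eta x^2 .$$

Take $x=c_\eta(m-\hat m)$ with $c_\eta=\min(\eta/2,1/C_\eta)$. This gives $\Phi(m)\le\Phi(\hat m)-\frac12c_\eta(m-\hat m)^2$. Apply Lemma 7 on $[\delta,1-\delta]$ and the tail bound of Theorem 1.

**Proof of (c).** The function $\Phi-\max\Phi$ has double zeros at $\hat m_1$ and $\hat m_2$. The Hermite remainder formula and (13) give

$$\max\Phi-\Phi(m)\asymp(m-\hat m_1)^2(m-\hat m_2)^2 .$$

Together with (15), this yields $\hat m_2-\hat m_1\ge c\eta$. Lemma 7 therefore applies on each side of the midpoint, and gives both assertions.

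**Proof of (d) and (e).** Part (d) follows from (13) and Lemma 7 with $r=4$.

In (e) we may assume $N$ is large. As for $\chi$, we have $|\Phi''(m_A)|\ge c|J-J_A|$, so $J-J_A=O(N^{-1/2})$. Theorem 1(i) then gives $\Phi'''(m_A)=O(N^{-1/2})$ and $\Phi^{(4)}(m_A)=-a_A+O(N^{-1/2})$. With $m=m_A+xN^{-1/4}$,

$$N\big(\Phi(m)-\Phi(m_A)\big)=ux+\tfrac12vx^2-\tfrac{a_A}{24}x^4+O\big((1+|x|^5)N^{-1/4}\big).$$

By (13), both the left side and the polynomial on the right are at most $C_H-x^4/48$. Spread the atoms over their cells as in Lemma 7. The two unnormalized densities then differ by $O(N^{-1/4})$ in $L^1$, which proves (e). $\square$

**Remark.** For $A=P$ we have $B=0$ and may take $\lambda=1/N$. Then (9) gives $\Phi'-\Phi_0'=O(1/N)$, so the proof of Lemma 7 works with $\Phi_0$ in place of $\Phi$. This recovers the rates of [3, 4] with the original centering.

## 6. Proof of Theorem 3

Here $A$ is the normalized adjacency matrix of a $d$-regular graph. Take $L=1$ and $\lambda=\max(\|B\|_{2\to2},1/N)$, and choose $R$ so that $(h,J)\in\mathcal K$. Put

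$$\varepsilon=d^{-1/2},\qquad b=\frac1d-\frac1N,\qquad\Psi_1(m)=(1-m)\big(\tfrac12-Jm\big)-\tfrac12\log(2-m).$$

We have $B\mathbf 1=0$, $B_{vv}=-1/N$, and $B_{uv}=b$ on edges. Also $(B^2)_{vv}=b\le\lambda^2$, so $1/N\le\varepsilon^2\le2\lambda$. We write $\simeq$ for equality up to $O(\lambda^{1/4}/d)$. This absorbs errors $O(\varepsilon^{5/2})$ and $O(\lambda\varepsilon^2)$.

**Proposition 8.** *Uniformly on $[\delta,1-\delta]$, we have $\Phi'\simeq\Phi_0'+b\Psi'+\Psi_1'/N$.*

*Proof.* Work under $\nu_{t,J}$ with $|t|\le t_0$. Write $g=g(t)$ and $q=1-g$, so that $e^{2t}=g^2/q$. Products of vectors are coordinatewise, and $\bar z=\langle\mathbf 1,z\rangle$. Put

$$\xi=B\alpha,\qquad\omega=\alpha e^{-2J\xi},\qquad c_0=e^{2J(b-1/N)},\qquad\Theta=c_0\,\omega\,(A\omega).$$

Note that $|\xi_v|\le1$ and $\bar\xi=0$.

Place a dimer on two adjacent monomers $u,v$, and let $\alpha^{uv}$ be the new monomer indicator. This multiplies the weight by $c_0e^{-2t}A_{uv}e^{-2J(\xi_u+\xi_v)}$. So for any function $F_v$,

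$$e^{2t}\,\mathbb E\big[(1-\alpha_v)F_v(\alpha)\big]=c_0\sum_uA_{uv}\,\mathbb E\big[\omega_u\omega_vF_v(\alpha^{uv})\big].\tag{16}$$

**Step 1: a priori bounds.** By Proposition 5(ii), $[\xi-\mathbb E\xi]_4\le C\varepsilon$ and $\|\bar\alpha-\rho\|_{L^4}\le C\varepsilon$. Since $A\alpha=\bar\alpha\mathbf 1+\xi$ and $|\omega-\alpha|\le C|\xi|$,

$$[\Theta-\rho\alpha]_4\le C([\xi]_4+\varepsilon).$$

Taking $F_v=1$ in (16) gives

$$(e^{2t}+\rho)\,\mathbb E\alpha=e^{2t}\mathbf 1-\mathbb E(\Theta-\rho\alpha).\tag{17}$$

Apply $B$ and use $\|B\|_{4\to4}\le\sqrt{2\lambda}$. We get $\|\mathbb E\xi\|_4\le C\sqrt\lambda([\xi]_4+\varepsilon)$, and hence $[\xi]_4\le C\varepsilon$ for small $\lambda$. Averaging (17) over the vertices gives $\rho=g+O(\varepsilon)$. With $\Delta=\Theta-g\alpha$, we conclude that

$$[\xi]_4+[\Delta]_4+\|\bar\omega-g\|_{L^4}\le C\varepsilon,\qquad\mathbb E\bar\Theta=g^2+O(\varepsilon).\tag{18}$$

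**Step 2: second-order quantities.** Averaging (16) over $v$ gives

$$\frac gq\,\mathbb E\langle\alpha-g\mathbf 1,F\rangle=\mathcal E(F)-\mathbb E\langle\Delta,F\rangle,\tag{19}$$

where

$$\mathcal E(F)=\frac{c_0}N\sum_{u,v}A_{uv}\,\mathbb E\big[\omega_u\omega_v\big(F_v(\alpha)-F_v(\alpha^{uv})\big)\big].$$

Put $T=\langle\alpha,\xi\rangle$ and $U=\langle\alpha,\xi^2\rangle$, so that $|T|\le\|\xi\|_2$. Passing from $\alpha$ to $\alpha^{uv}$ subtracts $b-1/N=O(\varepsilon^2)$ from $\xi_v$ and changes $T$ by $O(1/N)$. We apply (19) four times, using (18) and Hölder's inequality.

1. Take $F=B\xi$. Its increment is $b+(B^2)_{uv}$, and $\sum_uA_{uv}|(B^2)_{uv}|\le\lambda\varepsilon^2$ by Cauchy–Schwarz. So $\mathcal E(F)\simeq bg^2$. Also $\mathbb E\langle\Delta,F\rangle=O(\lambda\varepsilon^2)$. Hence $\mathbb E\|\xi\|_2^2\simeq bgq$.

2. Take $F=\xi^2$. Both terms on the right of (19) are $O(\varepsilon^3)$. Hence $\mathbb EU\simeq g\,\mathbb E\|\xi\|_2^2\simeq bg^2q$.

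3. Take $F=T\xi$. Again both terms are $O(\varepsilon^3)$. Hence $\mathbb ET^2=O(\varepsilon^3)$.

4. Take $F=\xi$. Then $\mathcal E(F)\simeq(b-1/N)g^2$. From $A\omega=\bar\omega\mathbf 1+\xi+B(\omega-\alpha)$ we get
$$\big[\Delta-(\bar\omega-g)\alpha-(1-2Jg)\alpha\xi\big]_2=O(\varepsilon^2+\lambda\varepsilon).$$
By item 3, $\mathbb E[(\bar\omega-g)T]=O(\varepsilon^{5/2})$. So $\mathbb E\langle\Delta,\xi\rangle\simeq(1-2Jg)\mathbb EU$, and
$$\mathbb ET\simeq bg^2q(1+2Jq)-gq/N .$$

**Step 3: the density.** Averaging (16) with $F_v=1$ gives

$$e^{2t}(1-\rho)=c_0\,\mathbb E\big[\bar\omega^2+\langle\omega,B\omega\rangle\big].$$

By Taylor expansion,

$$\bar\omega=\bar\alpha-2JT+2J^2U+O(\|\xi\|_3^3),\qquad\langle\omega,B\omega\rangle=T-4JU+O(\|\xi\|_3^3+\lambda\|\xi\|_2^2).$$

Item 3 gives $\mathbb E(\bar\omega-\bar\alpha)^2=O(\varepsilon^3)$, and Lemma 6 gives $\operatorname{Var}\bar\alpha=\partial_t\rho/N\simeq g'/N$. Therefore $\mathbb E\bar\omega^2\simeq\rho^2+g'/N+2g\,\mathbb E(\bar\omega-\bar\alpha)$, and

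$$\begin{aligned}e^{2t}(1-\rho)-\rho^2&\simeq2J\Big(b-\frac1N\Big)g^2+\frac{g'}N+(1-4Jg)\,\mathbb ET+4J(Jg-1)\,\mathbb EU\\&\simeq-2g^2\Big(b\Psi'(g)+\frac{\Psi_1'(g)}N\Big).\end{aligned}$$

The last step substitutes items 2 and 4 and uses

$$\Psi'(g)=-\frac q2+J(2gq-g^2)+2J^2gq(1-2g),\qquad\Psi_1'(g)=-\frac q{2(2-g)}-J(1-2g).$$

The left side equals $(g-\rho)(e^{2t}+g+\rho)$, and $e^{2t}+2g=2g^2/g'$. Thus

$$\rho\simeq g+g'\big(b\Psi'(g)+\Psi_1'(g)/N\big).$$

Put $m=\rho$, so that $t=I'(m)$, and apply $I_0'=g^{-1}$ to both sides. This gives $I_0'(m)-I'(m)\simeq b\Psi'(m)+\Psi_1'(m)/N$, as claimed. $\square$

**Lemma 9.** *At every point of $\gamma$ we have $\Psi(m_1)>\Psi(m_2)$.*

*Proof.* Put $q_l=1-m_l$ and $\theta=m_1+m_2-1=m_1m_2-q_1q_2$. Two integrations by parts give

$$\int_{m_1}^{m_2}(m-m_1)(m_2-m)\,\Phi_0'''(m)\,dm=0 .$$

Since $\Phi_0'''=m^{-2}-\frac12(1-m)^{-2}$, evaluating the integral gives $\mathcal H(v)=2\mathcal H(u)$, where

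$$\mathcal H(x)=\sum_{j\ge1}\frac{x^{2j}}{2j+1},\qquad u=\frac{m_2-m_1}{m_1+m_2},\qquad v=\frac{m_2-m_1}{q_1+q_2}.$$

In particular $v>u$. The function $(x^{-2}-1)\mathcal H(x)$ is decreasing on $(0,1)$, because it equals $\frac13$ minus a power series with nonnegative coefficients. Hence $q_1q_2\mathcal H(v)<m_1m_2\mathcal H(u)$, which says that $0<q_1q_2<\theta$.

A direct computation gives

$$\frac{\Psi(m_2)-\Psi(m_1)}{m_2-m_1}=-\frac{1-\theta}4+J(q_1q_2-\theta^2)-J^2\theta(m_1q_1+m_2q_2).$$

The last term is negative, so it suffices to show that $J(q_1q_2-\theta^2)\le(1-\theta)/4$.

If $J\theta\le\frac14$, this follows from $q_1q_2<\theta$. Suppose $J\theta>\frac14$. The inequality $\Phi_0''(m_l)\le0$ says that $4Jm_lq_l\le2-m_l$. Sum over $l$ and use $m_1q_1+m_2q_2=2q_1q_2+\theta(1-\theta)$. This gives

$$J(q_1q_2-\theta^2)\le\frac{3-\theta}8-\frac{J\theta(1+\theta)}2<\frac{1-\theta}4.\qquad\square$$

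We now prove the three parts of Theorem 3. Since $\lambda\to0$, we have $d\to\infty$, and $\Phi'\to\Phi_0'$ in $C^4$ by Theorem 1.

**Proof of (a).** The convergence just noted shows that Lemma 7 applies with $r=2$ and $a\to\sigma^{-2}$. By Proposition 8,

$$\hat m=m^*+\frac{\sigma^2\Psi'(m^*)+o(1)}d+O(1/N).$$

Both assertions follow.

**Proof of (b).** At $(m_c,J_c)$, the first two terms of $\Psi'$ cancel and the third equals $-\sqrt2/8$.

Suppose $N^{3/4}/d\to\kappa$. Integrating Proposition 8 gives, locally uniformly in $x$,

$$N\big(\Phi(m_c+xN^{-1/4})-\Phi(m_c)\big)\to-\tfrac{\sqrt2}8\kappa x-\tfrac{a_c}{24}x^4 .$$

The left side is at most $C|x|-x^4/24$. Theorem 1(ii) and dominated convergence give the first assertion.

Suppose $d=o(N^{3/4})$, and put

$$\varphi_N(y)=d^{4/3}\big(\Phi(m_c+yd^{-1/3})-\Phi(m_c)\big).$$

Since $\Phi'-\Phi_0'=O(1/d)$, inequality (8) with $n=4$ gives $\Phi''-\Phi_0''=O(d^{-3/4})=o(d^{-2/3})$. Together with Proposition 8, this shows that

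$$\varphi_N(y)\to-\tfrac{\sqrt2}8y-\tfrac{a_c}{24}y^4\quad\text{in }C^2_{\rm loc},\qquad\varphi_N(y)\le C|y|-y^4/24 .$$

The limit has a unique maximum at $-y_0$, where its second derivative is $-a_cy_0^2/2$.

By Theorem 1(ii), the variable $y=d^{1/3}(S/N-m_c)$ has weights proportional to $(1+o(1))\sqrt{I''}\,e^{n\varphi_N(y)}$, where $n=Nd^{-4/3}\to\infty$. Its lattice spacing is $o(n^{-1/2})$. Laplace's method therefore gives Gaussian fluctuations about the maximizer of $\varphi_N$, with asymptotic variance $2/(na_cy_0^2)$. Rescaling gives the second assertion.

**Proof of (c).** If $N/d\to\kappa$, Proposition 8 gives, uniformly on $[\delta,1-\delta]$,

$$N\Phi=\text{const}+N\Phi_0+(\kappa-1)\Psi+\Psi_1+o(1).$$

By Theorem 1(ii) and Laplace's method, the limiting weight of $m_l$ is proportional to

$$\big(I_0''(m_l)/|\Phi_0''(m_l)|\big)^{1/2}\,e^{(\kappa-1)\Psi(m_l)+\Psi_1(m_l)} .$$

The first factor equals $b_l\sqrt{2-m_l}$, which gives the stated weights.

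If $d=o(N)$, then $\Phi=\text{const}+\Phi_0+\Psi/d+o(1/d)$ uniformly. The local maxima of $\Phi$ near $m_1$ and $m_2$ therefore differ in height by $(\Psi(m_1)-\Psi(m_2)+o(1))/d$. By Lemmas 7 and 9, the ratio of the probabilities of the two phases is at least $c\,e^{cN/d}$, with $c>0$ depending on $J$. This tends to infinity. $\square$
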